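# Unique Dynamical System Identification from $n+1$ Invariant Measures in Time-Delay Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariant measures in time-delay coordinates are known to distinguish two prescribed dynamical systems, given enough delays, enough observables, and a shared initial orbit segment. We first show that one observable and two delay coordinates suffice for this task, with no initial condition. Our main result treats the harder problem of excluding all competing models at once. For an ergodic diffeomorphism in $\mathbb R^n$ whose invariant measure has dimension $d$, the separate delay measures of $n+1$ generic observables, each with at least $d+1$ coordinates, determine both the map and the measure. The competitors may be discontinuous or stochastic. When ergodicity is relaxed to a mild condition on periodic points, the result persists, and both counts are optimal for integer $d$. For fractional $d$, one more delay can be traded for additional observables, and we show that this price is in general unavoidable.

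---

*Introduction.*— Long trajectories of a chaotic system cannot be fitted pointwise, so models are often calibrated against long-time statistics. The invariant measure alone does not determine the dynamics. Botvinick-Greenhouse, Martin, and Yang [1] therefore studied invariant measures in the time-delay coordinates of Takens [2] and Sauer, Yorke, and Casdagli [3].

They fix two diffeomorphisms $T,S$, subject to conditions on short periodic orbits, and an integer $m$ exceeding twice the box dimension of the attractors. For almost every observable, equality of the delay measures with $m+1$ coordinates then implies topological conjugacy. To obtain $T=S$ on the attractor, they also require a common invariant measure, $m$ observables, and agreement along $m$ points of a suitable orbit. In both theorems the exceptional set of observables depends on $S$. In an experiment, however, the sensors are fixed first and an optimizer then searches over $S$.

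Related results address other parts of this problem. The probabilistic Takens theorem of Barański, Gutman, and Śpiewak [4] halves the number of delays needed for almost sure injectivity, but reconstructs a system only up to isomorphism. Botvinick-Greenhouse and Yang [5] recover a diffeomorphism from its action on finitely many generic densities, which are not stationary data. Wieck-Sosa and Shalizi [6] identify analytic $p$-parameter models from $2p+1$ random features, assuming that the observed law already determines the parameter. The closest static result is due to Tanguy, Flamary, and Delon [7]: $n+1$ random linear functionals determine a finitely supported measure on $\mathbb R^n$ among all measures.

Here we reduce the fixed-pair theorems of [1] to their minimal data, prove an identification theorem that is uniform over all competitors, and establish its limits.

*Delay-coordinate invariant measures.*— Let $U\subseteq\mathbb R^n$ be open, and let $T:U\to U$ preserve a probability measure $\mu$. For an observable $y:U\to\mathbb R$ and a window length $k$, set
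$$\Psi^{(k)}_{(y,T)}(x)=\big(y(x),y(Tx),\dots,y(T^{k-1}x)\big),\qquad \hat\mu^{(k)}_{(y,T)}=\Psi^{(k)}_{(y,T)}\#\mu .$$
Given $Y=(y_1,\dots,y_\ell)$, the data are the $\ell$ measures $\hat\mu^{(k)}_{(y_j,T)}$. No joint statistics of different observables are supplied, so each may be recorded in a separate experiment.

A *model* is any stationary process $(Z_t)$ in $U$. A Borel map $S$ with an invariant measure $\nu$ gives the model $Z_t=S^tZ_0$, $Z_0\sim\nu$. A model *matches the data* if, for each $j$, the vector $(y_j(Z_0),\dots,y_j(Z_{k-1}))$ has law $\hat\mu^{(k)}_{(y_j,T)}$. The *true model* has $Z_0\sim\mu$ and $Z_1=TZ_0$.

*Theoretical Results.*— Full statements and proofs are in the supplemental materials (**SM**). We begin with a fixed pair of systems.

**Theorem 1 (Sketch).** *For almost every $y$, the equality $\hat\mu^{(2)}_{(y,T)}=\hat\nu^{(2)}_{(y,S)}$ implies that $\mu=\nu$ and that $T=S$ almost everywhere.*

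This contains the conclusions of both theorems of [1], with no hypothesis on dimension, periodic points, or initial conditions. It also shows that the real difficulty is to choose the observables before the competitor. Let $d$ be the packing dimension of $\mu$, which is at most the box dimension of the attractor. Suppose that models take values in a set of dimension $D$; without prior information, $D=n$.

**Theorem 2 (Sketch).** *Let $T$ be a diffeomorphism, and suppose that $\mu$ is ergodic or, more generally, that its periodic part is atomic. If $k\ge2$ and*
$$\ell\,\min\{1,\,k-d\}>D,$$
*then for almost every $Y$, only the true model can match the data.*

Thus $n+1$ observables and $k\ge d+1$ coordinates suffice. For example, take $n=3$ and an attractor and measure of dimension between $2$ and $2.25$, the range usually reported for Lorenz-63. The uniqueness theorem of [1] uses five observables, six coordinates, and an initial orbit segment to exclude one competitor. Theorem 2 uses four observables and three coordinates to exclude all competitors.

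The proof counts coincidences. A false trajectory that matches the data forces many equations $y_j(u)=y_j(v)$ with $u\ne v$. Generic observables cannot satisfy more independent equations than there are free parameters. This bounds the number of false windows along an entire trajectory, and stationarity then excludes them altogether.

**Theorem 3 (Sketch).** *For models in $\mathbb R^n$, identification can fail on an open set of observables if $\ell\le n$, or if $k\le d$, or if $n\ge3$ and $0<(\ell-1)(k-d)<n-1$.*

*Algorithms.*— The algorithms of [1] minimize a discrepancy between simulated and observed delay measures. Because Theorem 2 covers a weakly closed class of models, it also controls approximate minimizers.

**Corollary 1 (Sketch).** *In the setting of Theorem 2, if the delay measures of systems $(S_s,\nu_s)$ in a fixed compact set converge to the data, then $\nu_s\to\mu$ and $\int|S_s-T|\,d\nu_s\to0$.*

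*Conclusion.*— For integer $d$, generic identification among all models in $\mathbb R^n$ holds exactly when $\ell>n$ and $k>d$. For $k-1<d<k$ and $n\geq 3$, the required number of observables lies, up to rounding, between $(n-1)/(k-d)$ and $n/(k-d)$. Its exact value in this range remains open, as do rates of convergence in Corollary 1.

---

# Supplemental Materials

## 1 Introduction

Section 2 fixes the definitions and proves a lemma on coincidences of generic observables. Section 3 states the results in full, discusses their scope, and proves them.

## 2 Background and Preliminaries

### 2.1 Invariant Measures and Dimension

Models and matching are as defined in the main text. We index models by $t\in\mathbb Z$, since every one-sided stationary process has a two-sided extension. A model is *in $X$* if $Z_0\in X$ almost surely.

We use standard properties of the packing dimension $\dim_P$ [9, Chs. 5 and 8]. It is monotone, countably stable, and not increased by locally Lipschitz maps. It lies between the Hausdorff and upper box dimensions, and $\dim_P(A\times B)\le\dim_PA+\dim_PB$. For a measure, put
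$$\dim_P\mu=\inf\{\dim_PA: A\text{ Borel},\ \mu(A)=1\}.$$
The infimum is attained, by intersecting a minimizing sequence.

**Assumption S2.1.** Some countable set contains $\mu$-almost every periodic point of $T$.

Every ergodic measure satisfies this assumption, because an ergodic measure that charges the periodic points is carried by one periodic orbit.

### 2.2 Prevalence

Give $C^r(U,\mathbb R^\ell)$ the topology of $C^r$ convergence on compact sets. A Borel set $\mathcal Y$ is *prevalent* [3, 8] if there is a finite-dimensional *probe space* $\mathscr E$ such that, for every $Y_0$, we have $Y_0+p\in\mathcal Y$ for Lebesgue almost every $p\in\mathscr E$. "Almost every $Y$" means every $Y$ in a prevalent set. Prevalent sets are dense. Our probes consist of polynomials, so results stated for $C^1$ hold in every $C^r$, $r\geq1$.

The next lemma is a version of the rank-versus-dimension argument of [3].

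**Lemma S2.1.** *Let $B$ be a $\sigma$-compact subset of a Euclidean space, and let $R>\dim_PB$ be an integer. For $1\le i\le R$, let $u_i,v_i:B\to U$ be locally Lipschitz and let $j_i\in\{1,\dots,\ell\}$. Let $\mathcal N$ be the set of $Y\in C^1(U,\mathbb R^\ell)$ for which there is $b\in B$ such that the $R$ functionals*
$$Y'\mapsto y'_{j_i}(u_i(b))-y'_{j_i}(v_i(b))$$
*are linearly independent and all vanish at $Y$. Then $\mathcal N$ is an $F_\sigma$ set. Its complement is prevalent, with probe the polynomial maps of degree at most $\Delta$, for any $\Delta\ge2R-1$.*

*Proof.* The functionals involve at most $2R$ points, at which the probe $\mathscr E$ interpolates arbitrary values. Hence they are independent exactly when their matrix on $\mathscr E$ has a nonzero $R\times R$ minor. The set of such $b$ is relatively open in $B$, and so is $\sigma$-compact. Each compact subset of it contributes a closed set of $Y$, so $\mathcal N$ is $F_\sigma$.

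Fix $Y_0$ and one minor, and split the coordinates of $p\in\mathscr E$ accordingly as $(p',p'')\in\mathbb R^R\times\mathbb R^{\dim\mathscr E-R}$. Where this minor is nonzero, the vanishing of the functionals at $Y_0+p$ determines $p'$ as a locally Lipschitz function of $(b,p'')$, by Cramer's rule. The resulting $p$ form a set of dimension at most $\dim_PB+\dim\mathscr E-R<\dim\mathscr E$, which is Lebesgue null. There are finitely many minors. ∎

## 3 Main Theoretical Results

### 3.1 Statements

**Theorem S3.1.** *Let $T,S:U\to U$ be Borel maps with compactly supported invariant probability measures $\mu,\nu$. For almost every $y\in C^1(U,\mathbb R)$, the equality*
$$\int y^2\,(y\circ T)\,d\mu=\int y^2\,(y\circ S)\,d\nu$$
*implies that $\mu=\nu$ and $T=S$ $\mu$-almost everywhere. In particular, so does $\hat\mu^{(2)}_{(y,T)}=\hat\nu^{(2)}_{(y,S)}$. If $T$ and $S$ are continuous, they then agree on $\operatorname{supp}\mu$.*

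**Theorem S3.2.** *Let $T$ be a $C^1$ diffeomorphism of $U$, and let $\mu$ be an invariant probability measure satisfying Assumption S2.1. Let $X\subseteq U$ be $\sigma$-compact. Put $d=\dim_P\mu$ and $D=\dim_PX$, and suppose that*
$$k\ge2,\qquad \ell\min\{1,k-d\}>D. \tag{S1}$$
*Then almost every $Y\in C^1(U,\mathbb R^\ell)$ has the following property: every model in $X$ that matches the data is the true model.*

*In particular, for every Borel map $S$ with an invariant probability measure $\nu$ on $X$,*
$$\hat\nu^{(k)}_{(y_j,S)}=\hat\mu^{(k)}_{(y_j,T)}\ \ (1\le j\le\ell)\quad\Longrightarrow\quad\nu=\mu\ \text{ and }\ S=T\ \ \mu\text{-a.e.}$$

**Corollary S3.1.** *Let $Y$ have the property in Theorem S3.2, and let $X$ be compact. If the $\ell$ window laws of a sequence of models in $X$ converge weakly to the data, then the models converge in law to the true model. For models given by systems $(S_s,\nu_s)$, it follows that $\nu_s\to\mu$ weakly and $\int|S_s-T|\,d\nu_s\to0$.*

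**Theorem S3.3.** *Let $U=X=\mathbb R^n$.*

*(a) Let $\ell\le n$, and let $T$ be any diffeomorphism with a compactly supported invariant probability measure $\mu$. For every $Y$ in a nonempty open subset of $C^1(\mathbb R^n,\mathbb R^\ell)$, some diffeomorphism $S$ with an invariant measure $\nu\ne\mu$ matches the data for all $k$.*

*(b) Let $2\le k\le n<\ell$. Suppose either that $d=k$, or that $n\ge3$ and $0<(\ell-1)(k-d)<n-1$. There are an orthogonal map $T$ and a compactly supported invariant probability measure $\mu$, with $\dim_P\mu\le d$ and giving no mass to periodic points, for which the following holds. For every $Y$ in a nonempty open subset of $C^2(\mathbb R^n,\mathbb R^\ell)$, some model other than the true one matches the data.*

### 3.2 Discussion

The window length in Theorem S3.1 is minimal, since $k=1$ cannot distinguish two maps preserving the same measure. The third moment used there is of the kind employed to test time reversibility [10].

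The exceptional set in Theorem S3.2 does not depend on the competitor. If $\mu$ is known, as in the uniqueness theorem of [1], we may take $X$ of full measure with $D=d$. Then $\ell>d$ and $k\ge\max\{2,d+1\}$ suffice. Assumption S2.1 is not comparable with the periodic-point hypothesis of [1]. It cannot simply be dropped (Remark S3.1).

Fix integers $0\le d\le n$ and $k\ge2$. Theorems S3.2 and S3.3 together show that **every system satisfying Assumption S2.1 with $\dim_P\mu\le d$ is identified among all models in $\mathbb R^n$, by almost every $C^2$ observable, if and only if $\ell>n$ and $k>d$.**

One might hope that the same criterion holds for fractional $d$. Part (b) disproves this for $n\ge3$: no fixed number of observables works for all $d<k$. For $k-1<d<k$, we leave undecided the range $n-1+(k-d)\le\ell(k-d)\le n$, and we have no fractional counterexample for $n=2$.

The true systems in (b) are not ergodic, and the competitors are in general stochastic. Remark S3.2 gives deterministic competitors when $d=k\le n-2$.

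### 3.3 Proof of Main Results

#### 3.3.1 Proof of Theorem S3.1

Consider the compactly supported signed measure $\sigma=(\mathrm{id},T)\#\mu-(\mathrm{id},S)\#\nu$. If $\sigma=0$, then $\mu=\nu$ and $T=S$ almost everywhere, and there is nothing to prove. Suppose $\sigma\ne0$, and put
$$\Phi(y)=\int y(a)^2y(b)\,d\sigma(a,b).$$

We claim that $\Phi$ does not vanish identically on $C(U)$. Suppose it does. For $f,h$ with disjoint supports, the coefficient of $s^2$ in $\Phi(sf+h)$ is $\int f(a)^2h(b)\,d\sigma$, so this integral is zero. Approximating indicators gives $\sigma(K\times K')=0$ for all disjoint compact sets $K,K'$. Hence $\sigma$ is carried by the diagonal, and $\Phi(y)=\int y(a)^3d\sigma$. Every continuous function is a cube, so $\sigma=0$, a contradiction.

By the Weierstrass theorem, $\Phi(p)\neq0$ for some polynomial $p$. For every $y_0$, the function $s\mapsto\Phi(y_0+sp)$ is a cubic with leading coefficient $\Phi(p)$, so it has at most three zeros. The open set $\{\Phi\ne0\}$ is therefore prevalent. ∎

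#### 3.3.2 Proof of Theorem S3.2

We first choose a $\sigma$-compact set $A=T(A)$ of full measure, with $\dim_PA\le d$, whose periodic points form a countable set $P$. To do so, start with a full-measure Borel set of dimension $d$. By inner regularity, replace its nonperiodic part with a $\sigma$-compact subset of the same measure. Add the countably many periodic atoms of $\mu$, and take the union of all iterates under $T^{\pm1}$. Throughout, *orbit* means a full two-sided orbit.

Given $Y$, a *chain* of length $N\ge0$ consists of points $z_0,\dots,z_{N+k-1}\in X$ and $x_j(t)\in A$ such that
$$y_j(z_{t+q})=y_j(T^qx_j(t))\qquad(1\le j\le\ell,\ \ 0\le t\le N,\ \ 0\le q<k).$$
A time $t$ is a *defect* if $z_{t+q}\ne T^qx_j(t)$ for some $j,q$. The chain is *closed* if $N\ge1$ and $x_j(0)=x_j(N)$ for all $j$.

**Proposition S3.1.** *Under (S1), there is a constant $N_0$ such that, for almost every $Y$, every chain has at most $N_0$ defects.*

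To prove this, we attach to a chain a graph $\mathcal G_j$ for each $j$. Its vertices are the distinct points among the $z_t$ and the $T^qx_j(t)$. It has an edge between $z_{t+q}$ and $T^qx_j(t)$ whenever these points differ. Define:

- $r_j$, the number of vertices of $\mathcal G_j$ minus its number of components, which is the number of edges in a spanning forest;
- $c$, the number of orbits outside $P$ that contain some $z_t$;
- $e_j$, the number of orbits outside $P$ that contain some $x_j(t)$ but no $z_t$.

Put $r=\sum_jr_j$ and $e=\sum_je_j$. Set $\beta=0$ for a closed chain and $\beta=k-1$ otherwise.

**Lemma S3.1.** *For every chain and every $\gamma\in[0,1]$,*
$$r\ge(k-\gamma)e+\ell\gamma(c-\beta). \tag{S2}$$

*Proof.* Fix $j$, and let $W$ be the set of distinct points $x_j(t)$.

Every component of $\mathcal G_j$ contains some $z_s$. If $s\ge k-1$, it also contains $T^{k-1}x_j(s-k+1)\in T^{k-1}W$. Thus at most $k-1$ components miss $T^{k-1}W$. In a closed chain none does. Indeed, for $s<k-1$, both $z_s$ and $z_{s+N}$ lie in the component of $T^sx_j(0)$, and we can repeat this until the index is at least $k-1$. Hence there are at most $|W|+\beta$ components.

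Next we count vertices orbit by orbit. A nonperiodic orbit meeting $W$ contains at least $k-1$ vertices outside $W$, namely the successors of its last point in $W$. This applies to each of the $e_j$ orbits. Each of the $c$ orbits contains at least one vertex outside $W$: either it meets $W$, and is then nonperiodic, or it does not, and then its point $z_t$ is such a vertex. So there are at least $|W|+(k-1)e_j+c$ vertices, and
$$r_j\ge(k-1)e_j+c-\beta .$$

On the other hand, the $e_j$ orbits contain at least $ke_j$ vertices, none of which is a $z_t$. Since every component contains some $z_t$, we also have $r_j\ge ke_j$. Average the two bounds with weights $\gamma$ and $1-\gamma$, and sum over $j$. ∎

**Lemma S3.2.** *Fix $M'$. For almost every $Y$, every chain with $c+e\le M'$ satisfies*
$$r\le Dc+de. \tag{S3}$$

*Proof.* For all nonnegative integers $c,e$ with $c+e\le M'$, apply Lemma S2.1 with
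$$B=X^c\times A^e,\qquad R=\lfloor Dc+de\rfloor+1.$$
Allow all choices of the $j_i$. Allow each $u_i$ and $v_i$ to be either a constant in $P$, or a map $T^a$ with $a\in\mathbb Z$ applied to one factor of $B$. There are countably many choices, and the polynomial maps of degree at most $2nM'+1$ are a common probe. So almost every $Y$ avoids all the resulting sets $\mathcal N$.

Suppose that a chain for such a $Y$ has $c+e\le M'$ and violates (S3), so that $r\ge R$. Choose a point $z_t$ in each of the $c$ orbits and, for each $j$, a point $x_j(t)$ in each of the $e_j$ orbits. These choices form a point $b\in B$. Every vertex of every graph lies in $P$ or is an iterate of a component of $b$.

Select $R$ edges from spanning forests of the $\mathcal G_j$. An edge $\{u,v\}$ of $\mathcal G_j$ gives the functional $Y'\mapsto y'_j(u)-y'_j(v)$, which vanishes at $Y$. The functionals of a forest are independent, as one sees by removing leaves, and different graphs involve different components of $Y'$. Thus $Y$ lies in one of the sets $\mathcal N$, a contradiction. ∎

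*Proof of Proposition S3.1.* By (S1), choose $\gamma\in(0,1]$ with $\gamma<k-d$ and $\ell\gamma>D$. Put
$$\delta=\min\{k-d-\gamma,\ \ell\gamma-D\},\qquad M=\ell(k-1)/\delta,\qquad M'=M+k+\ell,$$
and take $Y$ as in Lemma S3.2. Comparing (S2) with (S3) gives
$$c+e\le M'\quad\Longrightarrow\quad\delta(c+e)\le\ell\beta\quad\Longrightarrow\quad c+e\le M. \tag{S4}$$

A chain of length $0$ has $c+e\le k+\ell$. Extending a chain by one step raises $c+e$ by at most $\ell+1$. By induction, (S4) shows that *every* chain has $c+e\le M$, and hence $r\le nM$ by (S3). For a closed chain, (S4) gives $c=e=0$ and hence $r=0$. Thus **a closed chain has no defects.**

Now take any chain, and let $F$ be the set of endpoints of edges in all its graphs. Then $|F|\le2r\le2nM$. If $t$ is a defect, then $z_{t+q}\in F$ for some $q$. For every $j$, the point $T^qx_j(t)$ either equals $z_{t+q}$ or is joined to it, so it also lies in $F$. Hence
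$$(x_1(t),\dots,x_\ell(t))\in\bigcup_{q=0}^{k-1}(T^{-q}F)^\ell ,$$
a set with at most $N_0=k(2nM)^\ell$ elements. If there were more than $N_0$ defects, two of them would have the same tuple. The part of the chain between these two times would be a closed chain with a defect, which is impossible. ∎

*Proof of Theorem S3.2.* Take $Y$ as in Proposition S3.1, and let $Z$ be a matching model in $X$. Disintegrate $\mu$ over $\Psi_j=\Psi^{(k)}_{(y_j,T)}$. Conditionally on $Z$, draw the points $x_j(t)$ independently, each from the conditional measure over the window
$$(y_j(Z_t),\dots,y_j(Z_{t+k-1})).$$
This window has law $\Psi_j\#\mu$. Therefore $x_j(t)\sim\mu$, and almost surely $x_j(t)\in A$ and $\Psi_j(x_j(t))$ equals the window.

The joint process is stationary, and its finite segments are almost surely chains. Taking the expected number of defects gives
$$(N+1)\,\mathbb P(0\text{ is a defect})\le N_0\qquad\text{for all }N.$$
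So the probability is zero. Consequently $Z_0=x_1(0)\sim\mu$ and $Z_1=Tx_1(0)=TZ_0$ almost surely. ∎

*Proof of Corollary S3.1.* The stationary laws on $X^{\mathbb Z}$ form a weakly compact set, on which the window laws depend continuously. Every limit point of the sequence matches the data, so it is the true model. For the last assertion, integrate the continuous function $|z_1-Tz_0|$. ∎

#### 3.3.3 Proof of Theorem S3.3(a)

It suffices to treat $\ell=n$, since components can be discarded. Let $B$ be a closed ball with $\operatorname{supp}\mu$ in its interior, and let $B+b$ be a disjoint translate. Choose $Y_0$ equal to $x$ on $B$ and to $x-b$ on $B+b$.

If $Y$ is $C^1$-close to $Y_0$ on these balls, then
$$H=(Y|_{B+b})^{-1}\circ Y$$
is defined on a fixed neighborhood of $\operatorname{supp}\mu$, where it is $C^1$-close to $x\mapsto x+b$. Multiplying $H(x)-x-b$ by a fixed cutoff extends $H|_{\operatorname{supp}\mu}$ to a diffeomorphism of $\mathbb R^n$.

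Put $S=HTH^{-1}$ and $\nu=H\#\mu\ne\mu$. For $x\in\operatorname{supp}\mu$ and every $t$, we have $Y(S^tHx)=Y(HT^tx)=Y(T^tx)$. ∎

#### 3.3.4 Proof of Theorem S3.3(b)

We build models that reproduce any prescribed signal in one observable, while using only slightly more than the permitted mass in the others. A mixture of such models will match all the data exactly. The fractal measure is a variant of the classical Riesz products.

Write $\varphi$ for the standard Gaussian density in any dimension, $B^\theta$ for the open $\theta$-neighborhood of $B$, and $\|s\|$ for the distance from $s$ to $\mathbb Z$. Define $\eta>0$ by $e^{7\eta}=\ell/(\ell-1)$.

**Step 1: An averaging lemma.** Put
$$\lambda_1=1,\qquad\lambda_{m+1}=m^42^m\lambda_m,\qquad\delta_m=m^2/\lambda_m,\qquad\theta_s=\sum_{m>s}\delta_m .$$
Let $\omega_m(\tau)=a_m\exp(-2^m\|\lambda_m\tau\|)$, where $a_m\le2^m$ is chosen so that this periodic function has mean one. Note that $\log\omega_m$ is $2^m\lambda_m$-Lipschitz.

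**Lemma S3.3.** *Let $\Omega\subset\mathbb R^q$ be open and contained in the ball $B(0,C_0)$. Let $g_1,\dots,g_p\in C^2(\Omega)$ have first and second derivatives bounded by $C_0$. For each $m$, let $\mathcal A_m\subseteq\{1,\dots,p\}$ be such that the gradients $(\nabla g_a)_{a\in\mathcal A_m}$ are independent on $\Omega$, with smallest singular value at least $1/C_0$. Put*
$$G_m=\prod_{s=m_0}^m\prod_{a\in\mathcal A_s}\omega_s(g_a),\qquad G_{m_0-1}=1.$$
*If $m_0$ is large in terms of $p,q,C_0,\eta$, then for $m_0-1\le s\le m$ and every Borel set $B$ with $B^{2\theta_s}\subseteq\Omega$,*
$$\int_B\varphi G_m\le e^\eta\int_{B^{\theta_s}}\varphi G_s,\qquad\int_{B^{\theta_s}}\varphi G_m\ge e^{-\eta}\int_B\varphi G_s .$$

*Proof.* Consider a ball $B(v,\delta_m)\subseteq\Omega$. On it, $\log(\varphi G_{m-1})$ has Lipschitz constant $O(2^{m-1}\lambda_{m-1})=O(\lambda_m/m^4)$, so it varies by $O(m^{-2})$. Replacing each $g_a$ by its affine approximation at $v$ changes $\log\omega_m(g_a)$ by $O(2^m\lambda_m\delta_m^2)=O(m^{-2})$.

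After this replacement, space is tiled by parallelepipeds of diameter $O(1/\lambda_m)$, on each of which $\prod_{a\in\mathcal A_m}\omega_m(g_a)$ has mean one. Its mean over the ball is therefore $1+O(1/(\lambda_m\delta_m))=1+O(m^{-2})$. Hence the mean of $\varphi G_m$ over the ball is $e^{O(m^{-2})}\varphi(v)G_{m-1}(v)$.

Integrating over $v\in B^{\delta_m}$, and over $v\in B$, gives respectively
$$\int_B\varphi G_m\le e^{O(m^{-2})}\int_{B^{\delta_m}}\varphi G_{m-1},\qquad\int_{B^{\delta_m}}\varphi G_m\ge e^{-O(m^{-2})}\int_B\varphi G_{m-1}.$$
Iterate these inequalities and use the convergence of $\sum m^{-2}$. ∎

**Step 2: Cells and patterns.** Choose unit vectors $\xi_1,\dots,\xi_\ell\in\mathbb R^{n-1}$, any $n-1$ of which are independent. If $d<k$, choose $N'\ge2$ so large that
$$\kappa:=\frac{n-1}{\ell-1}\Big(1-\frac1{N'}\Big)\ge k-d .$$
If $d=k$, put $N'=2$ and $\kappa=0$. Let $N=(k-1)N'$.

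A *cell* is a sequence $u=(u_1,\dots,u_{N+k-1})$ in $\mathbb R^{n-1}$. Its *inner points* are $u_k,\dots,u_N$, and its other points are *anchors*. For $1\le t\le N$, put
$$g_{i,t}(u)=\sum_{q=t}^{t+k-1}\langle\xi_i,u_q\rangle^2 .$$
A cell is *regular* if all $\langle\xi_i,u_q\rangle$ are nonzero and, when $\kappa>0$, the vectors $u_q,u_{q+1}$ are independent for $k-1\le q\le N$. Every window $t,\dots,t+k-1$ contains one of these consecutive pairs.

Fix an index $j$, and consider the pairs $(i,t)$ with $i\ne j$ and $1\le t\le N$. When $\kappa>0$, a *pattern* is a set of pairs of the form
$$J\times(\{1,\dots,N\}\setminus I).$$
Here $J$ consists of $n-1$ indices other than $j$, and $I$ is one of the $N'$ consecutive blocks of length $k-1$ that partition $\{1,\dots,N\}$. When $\kappa=0$, the only pattern is empty. The number $L$ of patterns does not depend on $j$, and each pair belongs to exactly $\kappa L$ patterns.

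**Lemma S3.4.** *At a regular cell, the following hold for each pattern $\mathcal A$.*

*(i) The $g_{i,t}$ with $(i,t)\in\mathcal A$ have independent gradients with respect to the inner points.*

*(ii) For every pair $(i_0,t_0)$, the $g_{i,t}$ with $(i,t)\in\mathcal A\setminus\{(i_0,t_0)\}$, together with the functions $\langle\xi_{i_0},u_q\rangle$ for $t_0\le q<t_0+k$, have independent gradients with respect to the whole cell.*

*Proof.* The empty pattern is trivial. Otherwise, for $q$ in window $t$, the partial gradients $\nabla_{u_q}g_{i,t}=2\langle\xi_i,u_q\rangle\xi_i$, $i\in J$, are independent. So a linear relation cannot involve a window containing a variable that occurs in no other participating window or function.

(i) Windows starting before $I$ are disjoint from windows starting after $I$. In the former group, the last participating window has its own last point, which is inner. In the latter group, the first participating window has its own first point, which is inner. Hence no window participates.

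(ii) The same argument removes all $t>t_0$ and all $t<t_0$. There remains a relation
$$\sum_{i\in J\setminus\{i_0\}}2\alpha_i\langle\xi_i,u_q\rangle\xi_i=\beta_q\xi_{i_0}\qquad(t_0\le q<t_0+k).$$
If $i_0\in J$, or if all $\alpha_i$ vanish, the relation is trivial. Otherwise write $\xi_{i_0}=\sum_{i\in J}b_i\xi_i$. All $b_i$ are nonzero by general position, and $2\alpha_i\langle\xi_i,u_q\rangle=\beta_qb_i$. One nonzero $\alpha_i$ forces every $\beta_q$ to be nonzero, and then every $\alpha_i$ as well. Hence $u_q/\beta_q$ does not depend on $q$, which contradicts regularity. ∎

We now fix compact sets on which this independence is uniform. Choose a compact set $K\subset\mathbb R^{n-1}$ that avoids the hyperplanes $\xi_i^\perp$ and has Gaussian measure at least $e^{-\eta/(2k)}$. Choose a compact set $\mathcal C\subseteq K^{N+k-1}$ of regular cells such that, for every choice of anchors in $K$, the corresponding slice of $\mathcal C$ has Gaussian measure at least $e^{-\eta}$. This is achieved by taking $K$ large and bounding the relevant angles between lines from below by a small constant.

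Choose $\theta>0$ so that the closure of $\mathcal C^{4\theta}$ consists of regular cells. The windows $(\langle\xi_i,u_q\rangle)_{t\le q<t+k}$ of these cells lie in a compact set $\mathcal Q\subset\mathbb R^k\setminus\{0\}$. Let $\mathcal R\subset\mathbb R^k$ be a closed annulus centered at $0$, of outer radius $\Lambda$, with $\mathcal Q$ in its interior.

Below, $\varepsilon$ is chosen small in terms of these objects. Then $m_0$ is chosen large, so that $\theta_{m_0-1}<\theta$ and all applications of Lemma S3.3 are valid.

**Step 3: The true system.** For $E\subseteq\mathbb Z/L\mathbb Z$ with $|E|=\kappa L$, put
$$\rho_m^E=\prod_{m_0\le s\le m,\ s\bmod L\in E}\omega_s ,$$
and let $\rho_m$ be the average of the $\rho_m^E$ over all such $E$. By Lemma S3.3, the measures
$$\mu_m^E=1_{\mathcal R}(x)\,\varphi(x)\,\rho_m^E(|x|^2)\,dx$$
have mass between a fixed positive constant and $e^\eta$. Let $\mu_m$ be their average, normalized to be a probability measure. Fix a subsequence along which every $\mu_m^E$ has a weak limit $\mu^E$. Then $\mu_m$ has a limit $\mu$, which we regard as a measure on $\mathbb R^k\times\{0\}\subseteq\mathbb R^n$.

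We claim that $\dim_P\mu\le k-\kappa\le d$. For large $s$ with $s\bmod L\in E$, put
$$B_s=\{x\in\mathcal R:\|\lambda_s|x|^2\|>s2^{-s}\}.$$
Since $2^s\lambda_s\theta_s\to0$, we have $\omega_s(|x|^2)\le2^se^{1-s}$ on $B_s^{\theta_s}$. Two applications of Lemma S3.3 give $\mu_m^E(B_s)\le e^{2\eta}2^se^{1-s}$ for $m\ge s$. This bound passes to $\mu^E$ because $B_s$ is relatively open. By the Borel–Cantelli lemma, $\mu^E$-almost every $x$ avoids $B_s$ for all such $s\ge s_0$, for some $s_0$.

For fixed $s_0$, cover the corresponding values of $|x|^2$ by grid intervals. In passing from length $1/\lambda_s$ to length $1/\lambda_{s+1}$, the number of intervals is multiplied by $O(s^5)$ if $s\ge s_0$ and $s\bmod L\in E$. Otherwise it is multiplied by at most $s^42^s$. At length $1/\lambda_m$, the binary logarithm of this number is thus at most
$$(1-\kappa)m^2/2+O(m\log m),$$
whereas $\log_2\lambda_m=m^2/2+O(m\log m)$. So these values have upper box dimension at most $1-\kappa$. Polar coordinates and countable stability prove the claim.

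Let $\Pi(x_1,\dots,x_k)=(x_2,\dots,x_k,\pm x_1)$, with the sign chosen so that $\det\Pi=1$. Let $T$ act on $\mathbb R^k$ as an infinite-order rotation within $\varepsilon$ of $\Pi$, and as the identity on the remaining coordinates. The measures $\mu_m$ and $\mu$ are rotation invariant in $\mathbb R^k$, so they are $T$-invariant. The periodic points in $\mathbb R^k$ lie in countably many proper subspaces, so they are $\mu$-null.

**Step 4: The observables.** Take a closed ball in $\mathbb R^n$ of radius $\Lambda+2$ about the origin, and $\ell$ large closed cubes disjoint from it and from each other. Use centered coordinates $(v,u)\in\mathbb R\times\mathbb R^{n-1}$ on each cube. Choose a smooth $Y_0$ such that:

- on the ball, every component equals $x_1$;
- on cube $j$, component $j$ equals $v$, and component $i\ne j$ equals $\langle\xi_i,u\rangle$.

Let $Y$ be any map within $\varepsilon$ of $Y_0$ in $C^2$ on these compact sets. On cube $j$, we change coordinates slightly so that $y_j=v$ exactly.

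The restriction $\Psi_i$ of $\Psi^{(k)}_{(y_i,T)}$ to the ball in $\mathbb R^k$ is $C^2$-close to the identity. Thus $h_i(w)=|\Psi_i^{-1}(w)|^2$ is $C^2$-close to $|w|^2$. The measure $\hat\mu_{i,m}=\Psi_i\#\mu_m$ is supported in $[-\Lambda-1,\Lambda+1]^k$. By change of variables, its density satisfies
$$\frac{d\hat\mu_{i,m}}{dw}\ge e^{-2\eta}\varphi(w)\rho_m(h_i(w))\qquad(w\in\mathcal Q). \tag{S5}$$

**Lemma S3.5.** *Fix $j$ and $m\ge m_0$, and let $V$ be any stationary process in $[-\Lambda-1,\Lambda+1]$. There is a model in cube $j$ whose $y_j$-signal has the law of $V$, and whose window law for each $y_i$, $i\ne j$, is at most $\frac{\ell}{\ell-1}\hat\mu_{i,m}$.*

*Proof.* We construct $Z_t=(V_t,u_t)$. Independently of $V$, choose a uniformly random ordering $(\mathcal A_a)_{a\in\mathbb Z/L\mathbb Z}$ of the patterns. Condition on $V$ and on this ordering. On the cell with times $1,\dots,N+k-1$, put
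$$\tilde g_{i,t}(u)=h_i\big(y_i(V_t,u_t),\dots,y_i(V_{t+k-1},u_{t+k-1})\big),$$
$$G_m=\prod_{s=m_0}^m\ \prod_{(i,t)\in\mathcal A_{s\bmod L}}\omega_s(\tilde g_{i,t}).$$
The $\tilde g_{i,t}$ are $C^2$-close to the $g_{i,t}$, uniformly in $V$. Hence Lemma S3.4 holds for them uniformly on $\mathcal C^{4\theta}$.

At all times congruent to $1,\dots,k-1$ modulo $N$, draw the $u_t$ independently from the Gaussian law conditioned on $K$. Given these anchors, draw the inner points of the cell with density proportional to $\varphi G_m$ on the $\theta$-neighborhood of the slice of $\mathcal C$. Do the same independently in every translate of the cell by $N\mathbb Z$, using the corresponding values of $V$. Finally, shift time by an independent uniform element of $\{0,\dots,N-1\}$. The resulting process is stationary, and its $y_j$-signal has the law of $V$.

Every window lies in a cell, so it suffices to bound the law of the window associated with one pair $(i_0,t_0)$. By Lemmas S3.3 and S3.4(i), the normalizing integral for the inner points is at least $e^{-2\eta}$. The conditional density of the whole cell is therefore at most
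$$e^{3\eta}\varphi(u)G_m(u)1_{\mathcal C^\theta}(u).$$

For each $q$ in the window, replace the coordinate $\langle\xi_{i_0},u_q\rangle$ by $y_{i_0}(V_q,u_q)$, keeping the orthogonal coordinates. Denote the new variables by $(w,u')$, where $w\in\mathbb R^k$ is the observed window. This change of variables is $C^2$-close to an orthogonal one. The new density is thus at most $e^{4\eta}\varphi(w)\varphi(u')G_m$. It is carried by the orthogonal image of $\mathcal C^{2\theta}$, on which $w\in\mathcal Q$.

The factors of $G_m$ belonging to $(i_0,t_0)$ multiply to $\rho_m^E(h_{i_0}(w))$, where $E=\{a:(i_0,t_0)\in\mathcal A_a\}$. For fixed $w$, Lemma S3.4(ii) lets us apply Lemma S3.3 to the other factors, as functions of $u'$. Their integral against $\varphi(u')$ is at most $e^\eta$.

The set $E$ is uniformly distributed among subsets of size $\kappa L$. Averaging over $V$ and the ordering therefore bounds the density of $w$ by
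$$e^{5\eta}\varphi(w)\rho_m(h_{i_0}(w))1_{\mathcal Q}(w).$$
Now (S5) and $e^{7\eta}=\ell/(\ell-1)$ complete the proof. ∎

**Step 5: Exact matching.** Call a probability measure on $\mathbb R^k$ *consistent* if its marginals on the first and last $k-1$ coordinates agree. Every consistent measure is the window law of a stationary process, namely its Markov extension of order $k-1$.

Fix $m$, and start with $f_i^0=\hat\mu_{i,m}$. Suppose that consistent probability measures $f_j^s\le\ell\hat\mu_{j,m}$ are given. For each $j$, apply Lemma S3.5 to the Markov extension of $f_j^s$. Let $f_{ij}^s$ be the $y_i$-window law of the resulting model, and put
$$f_i^{s+1}=\ell\hat\mu_{i,m}-\sum_{j\ne i}f_{ij}^s .$$
Lemma S3.5 shows that this measure is nonnegative. It is consistent, has mass one, and is at most $\ell\hat\mu_{i,m}$, so the recursion continues.

The equal mixture of the $\ell$ models at stage $s$ has $y_i$-window law
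$$\frac1\ell\Big(f_i^s+\sum_{j\ne i}f_{ij}^s\Big)=\hat\mu_{i,m}+\frac1\ell\big(f_i^s-f_i^{s+1}\big).$$
The errors telescope. Hence the Cesàro averages of these mixtures have window laws converging to $\hat\mu_{i,m}$ for every $i$.

Stationary laws on the union of the cubes form a weakly compact set. A limit point of the averages therefore matches the data of $(T,\mu_m)$ exactly. Taking a further limit point as $m\to\infty$, along the subsequence of Step 3, gives a model that matches the data of $(T,\mu)$. It lives in the cubes, which are disjoint from $\operatorname{supp}\mu$, so it is not the true model. ∎

**Remark S3.1.** Apply part (b) with $d=k=2$, and let $\nu$ be the law of $Z_0$ in the resulting model. Then $\nu\ne\mu$, but $y_j\#\nu=y_j\#\mu$ for all $j$. So $(\mathrm{id},\nu)$ and $(\mathrm{id},\mu)$ have the same delay measures for every window length. Thus Theorem S3.2 fails without a hypothesis on periodic points.

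**Remark S3.2.** If $d=k\le n-2$, the competitor can be a homeomorphism of a compact set. Here $\rho_m=1$. Let $\mathcal R'$ be a centered annulus of Gaussian measure at least $e^{-\eta}$, and choose $\mathcal Q$ to be a compact neighborhood of it that avoids $0$. On cube $j$, write $u=(x,h,u'')$ with $x\in\mathbb R^k$ and $h\in\mathbb R$. Let the components $i\ne j$ of $Y_0$ equal $x_1$ there.

Let $C$ be the Cantor set. Choose a continuous surjection $v:C\to[-\Lambda-1,\Lambda+1]$ and a continuous injection $h:C^{\mathbb Z}\to[0,1]$. The points
$$(v(\zeta_0),x,h(\zeta),0),\qquad\zeta\in C^{\mathbb Z},\ x\in\mathcal R',$$
form a compact set. On it, let $S$ shift $\zeta$ and apply $T$ to $x$.

Every stationary $V$ lifts to a stationary $\zeta$ through a Borel section of $v$. Take $x$ independent of $\zeta$, with the Gaussian law conditioned on $\mathcal R'$. Given $\zeta$, each $y_i$-window with $i\ne j$ is the image of $x$ under a map $C^1$-close to the identity. Its density is therefore at most $e^{2\eta}\varphi1_{\mathcal Q}$, and (S5) gives the conclusion of Lemma S3.5. All the models in Step 5, and hence their limits, now come from invariant measures of the same homeomorphism $S$ on the union of these $\ell$ compact sets.
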